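\documentclass[aps,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Association of bosonic $^{23}$Na$^{41}$K Feshbach molecules beyond the phase-space-density limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degenerate gases of dipolar molecules are made from Feshbach molecules, whose yield from a thermal mixture is limited by the atomic phase-space density. Bosonic $^{23}$Na$^{41}$K dimers were recently produced by radio-frequency (RF) association with about 10\% efficiency, and the reported rates suggest that this is already near the limit. Here, we prove within golden-rule kinetic theory that photon recoil removes the limit. A frequency chirp on several Raman beams stores molecules at momenta where they cannot be dissociated. We find the sharp bound on the yield for given recoil momenta, and the optimal trade-off between yield and molecular phase-space density. The efficiency can approach 100\% at any initial phase-space density, with depletion and heating included. For a uniform $^{23}$Na--$^{41}$K mixture with the measured loss coefficients, the model guarantees 21\% with six beams, where no RF pulse reaches 10\%. These results are analytical and have not been tested experimentally.
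\end{abstract}

\maketitle

Gases of ultracold polar molecules combine long-range interactions with a rich internal structure, which makes them attractive for many-body physics and quantum information~\cite{Langen}. Collisional shielding now allows bosonic molecules to be evaporated to degeneracy~\cite{Bigagli,Shi,Jung}. Evaporation discards most of the sample, so the number and phase-space density of the molecules at its start are decisive.

These molecules are first bound near a Feshbach resonance and then transferred optically to the ground state~\cite{Ni}. Hodby \emph{et al.} found that the efficiency of the first step saturates at a value set by the atomic phase-space density~\cite{Hodby}. Williams, Nygaard, and Clark explained this by detailed balance between association and dissociation~\cite{Williams}, and Watabe and Nikuni extended the theory to heteronuclear mixtures~\cite{Watabe}. Three-body recombination can go further~\cite{ChinGrimm}, but it requires collisionally stable dimers. Another known route is to repeat the association and carry the molecules out of the cloud after each pulse. This was proposed for photoassociation~\cite{Vardi,Shapiro,Kuznetsova} and realized for Cs$_2$ Feshbach molecules falling from a trap~\cite{Koppinger}.

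NaK is a good candidate for evaporation because it is strongly polar and stable against exchange reactions~\cite{Zuchowski}. Lee \emph{et al.} recently created $1.1(1)\times10^4$ bosonic $^{23}$Na$^{41}$K Feshbach molecules by RF association, converting about 10\% of the sodium~\cite{Lee}. They described the process with rate equations adapted from Ref.~\cite{Voges}, and suggested higher RF power as a route to larger samples. Those equations omit RF-stimulated dissociation, which caps the yield at any power.

Here, we show that the cap can be lifted by two-body processes alone, with the molecules remaining in the atomic cloud. The RF field is replaced by Raman transitions with several different recoils. Raman association with recoil has been demonstrated in a Fermi gas~\cite{Fu}, and velocity-selective dark regions are familiar from Raman cooling~\cite{Kasevich}. We use such a region to store molecules, and obtain four results: an upper bound on the yield of any pulse sequence, a chirp that approaches this bound, the optimal phase-space density at a given yield, and a protocol for complete conversion. All four are proved in the Supplemental Material (SM) from the kinetic equations stated there. We report no experiment or simulation.

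We consider a uniform, nondegenerate mixture at temperature $T$, with $\beta=1/k_BT$. The initial sodium and potassium densities are $n_1\le n_2$. The instantaneous densities are $n_{\rm Na}$, $n_{\rm K}$, and $n_m$ for the molecules. With $M$ and $\mu$ the total and reduced masses, define
\begin{equation}
\lambda=\frac{h}{\sqrt{2\pi\mu k_BT}},\quad \sigma=\sqrt{Mk_BT},\quad x=\lambda^3n_2 .
\end{equation}
The conversion efficiency is $\eta=n_m/n_1$.

Each driving field $j$ transfers a momentum $\bm Q_j$ and places a molecule at rest at energy $\delta_j$ in the rotating frame. A molecule of momentum $\bm P$ then couples to atom pairs with center-of-mass energy $u_j$ and relative energy $\varepsilon_j$, where
\begin{equation}
u_j=\frac{|\bm P-\bm Q_j|^2}{2M},\qquad \varepsilon_j=\delta_j+\frac{P^2}{2M}-u_j .
\end{equation}
The molecular occupation $f(\bm P)$ obeys
\begin{equation}
\begin{split}
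\partial_tf={}&\sum_jW_j(\varepsilon_j)\left[z_{\rm Na}z_{\rm K}e^{-\beta(\varepsilon_j+u_j)}-f\right]\\
&-(\Gamma_{\rm Na}n_{\rm Na}+\Gamma_{\rm K}n_{\rm K})f .
\end{split}
\label{model}
\end{equation}
Here $z_{\rm Na}$ and $z_{\rm K}$ are the instantaneous atomic phase-space densities, and $W_j$ is the dissociation rate, which vanishes for $\varepsilon_j<0$. Association depletes both species and dissociation replenishes them. An inelastic collision removes the molecule and its collision partner, so the molecular loss rate is at most $\gamma=\Gamma_{\rm Na}n_1+\Gamma_{\rm K}n_2$. As in Ref.~\cite{Lee}, the atoms are taken to stay thermal at fixed $T$. We drop this assumption for the last of the four results.

For RF fields, $\bm Q_j=0$. Integrating Eq.~(\ref{model}) over $\bm P$ gives the rate equation of Ref.~\cite{Lee} with association coefficient $k_{\rm mol}=W\lambda^3e^{-\beta\delta}$, together with the missing term $-Wn_m$. Since $W=0$ for $\delta<0$, the molecule density cannot grow once it reaches $\lambda^3n_{\rm Na}n_{\rm K}$. For any power and tuning, therefore,
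\begin{equation}
n_m\le\lambda^3(n_1-n_m)(n_2-n_m),\qquad \eta\le\frac{x}{1+x}.
\label{rf}
\end{equation}
This is the isothermal form of the known limit~\cite{Williams,Watabe}.

The experiment appears to be close to it. At the peak of the association curve in the model of Ref.~\cite{Lee}, formation balances loss. The ratio of the molecule number to its detailed-balance ceiling is then $k_{\rm mol}\tau_{\rm mol}/\lambda^3$, whatever the trap geometry. The reported $k_{\rm mol}=1.3(2)\times10^{-10}$~cm$^3$/s and lifetime $\tau_{\rm mol}=2.1(8)$~ms give $1.0(4)$ at 0.5~$\mu$K. This is only an indication, because that fit omitted dissociation and we have assumed a common temperature for the two measurements.

Recoil changes the situation because the threshold $\varepsilon_j=0$ now depends on $\bm P$. A molecule is \emph{dark} if $\varepsilon_j\le0$ for every $j$, and \emph{bright} otherwise. Different beams can fill different regions of momentum space, and a filled region can be made dark to all of them. With $u=\min_ju_j$, we measure the capacity of a region $S$ by
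\begin{equation}
G(S)=\int_S\frac{d^3P}{(2\pi\sigma^2)^{3/2}}\,e^{-\beta u(\bm P)} ,
\end{equation}
and write $G$ for the capacity of all momentum space. For $J$ beams, $G$ is the sum of the probabilities that a Gaussian of width $\sigma$ centered on $\bm Q_j$ falls in the Voronoi cell of $\bm Q_j$. It lies between 1 and $J$, and approaches $J$ for well-separated recoils.

Our first result holds for arbitrary time-dependent amplitudes and detunings, with or without loss. The density of molecules with momenta in any region $S$ satisfies
\begin{equation}
n_m(S)\le Y\big(G(S);n_1,n_2\big).
\label{upper}
\end{equation}
The function $Y$ solves $dY/dG=\lambda^3(n_1-Y)(n_2-Y)$ with $Y(0)=0$. For $n_1<n_2$,
\begin{equation}
Y=n_1\frac{1-e^{-X}}{1-(n_1/n_2)e^{-X}},\quad X=G\lambda^3(n_2-n_1).
\end{equation}
For a sodium-poor mixture, the RF limit $x/(1+x)$ is thus replaced by $1-e^{-Gx}$. If the recoils fill the ball $|\bm Q|\le q\sigma$, direct integration gives
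\begin{equation}
G=1+q^2+\sqrt{2/\pi}\,\left(2q+q^3/3\right).
\end{equation}
Two 769~nm photons allow $q=2.01$ at 0.5~$\mu$K and $q=3.18$ at 0.2~$\mu$K, corresponding to $G\approx10$ and $25$.

Our second result is that one chirp approaches this bound. Let all beams have $\bm Q_j\ne0$ and share the detuning $\delta(t)=\delta_i-\alpha t$, which reaches $\delta_f$ at time $\tau$. The state $\bm P$ turns dark, and stays dark, when $\delta$ falls below
\begin{equation}
\delta_*(\bm P)=u(\bm P)-P^2/2M .
\end{equation}
The last beam to address it is the one with the nearest recoil, which is also the one that can fill it most. Suppose that $W_j(\varepsilon)\ge W_T\sqrt{\beta\varepsilon}$ for $0\le\beta\varepsilon\le s$, with some $s>0$. Let $S$ be the set where $\delta_f\le\delta_*\le\delta_i-sk_BT$. Then
\begin{equation}
n_m(\tau)\ge\frac{e^{-\gamma\tau}}{c}\,Y\big(c\Lambda G(S);\,n_1-cb,\,n_2-cb\big),
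\label{lower}
\end{equation}
provided $cb<n_1$. Here $c=1+2\gamma\tau$ accounts for lost atoms, and
\begin{align}
b&=xn_1\sum_j\frac{\sigma}{\sqrt{2\pi}\,|\bm Q_j|},\label{b}\\
\Lambda&=\int_0^se^{-y}\,d\big(1-e^{-\kappa y^{3/2}}\big),\quad \kappa=\frac{2W_Tk_BT}{3\alpha}.
\end{align}
The quantity $b$ bounds the density of bright molecules, and $\Lambda$ tends to 1 for a slow chirp.

Without loss, a slow and wide chirp gives $Y(G;n_1-b,n_2-b)\le n_m\le Y(G;n_1,n_2)$. At small $x$ the two sides agree to leading order, so the best yield is $G$ times the best RF yield. At any $x$, adding a large common vector to the recoils leaves $G$ unchanged and sends $b$ to zero. Equation~(\ref{upper}) is therefore sharp.

The extra molecules need not cost phase-space density. Let $\rho$ be the classical phase-space density that the molecules reach on thermalizing among themselves at fixed volume and energy. Let $z_1$ and $z_2$ be the initial atomic values. For RF association, Eq.~(\ref{rf}) gives $\rho\le(1-\eta)z_1z_2$. Our third result is that, for any recoils,
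\begin{equation}
\frac{\rho}{z_1z_2}\le\sqrt{\frac6\pi}\;\eta^{5/2}\left[\int_0^\eta|\ln(1-y)|^{2/3}dy\right]^{-3/2}.
\label{frontier}
\end{equation}
For each $\eta<1$, a lossless chirp on a dense set of recoils attains this bound in the limit $n_1/n_2\to0$, $x\to0$. The right side tends to 2.97 as $\eta\to0$ and to 1.61 as $\eta\to1$. In this limit, nearly all the sodium can be converted into a gas whose phase-space density exceeds that of any RF-associated sample.

In a nearly balanced mixture, strong conversion heats the remaining atoms and distorts their distributions. Our fourth result therefore uses the full nonlinear kinetic equations. It assumes only that the initial kinetic energy density $U$ of the atoms is finite. Choose an energy $E$ and $J$ recoils with $|\bm Q_j|=(2j-1)\sqrt{2ME}$, in any directions. Chirp $\delta$ down from $E$ at rate $\alpha$, with beam $j$ on only while
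\begin{equation}
1-4j^2\le\delta/E\le1-4(j-1)^2 .
\label{windows}
\end{equation}
Let $g$ be the atom--molecule coupling of each beam and $w=2\pi g^2/\hbar\alpha$. If $wn_2<1/4$, then at the end of the chirp
\begin{equation}
1-\eta\le\frac{U}{n_1}\left[\frac3E+wD(E)\right]+\frac{e^{2wn_2+\gamma\tau/2}}{\sqrt{Jwn_1}}+3\gamma\tau ,
\label{complete}
\end{equation}
where $D(E)=4\pi\sqrt{2\mu^3E}/h^3$ and $\tau=4J^2E/\alpha$. Without loss, the right side becomes arbitrarily small on taking $E$ large, then $w$ small, then $J$ large. Conversion can thus be complete at any phase-space density and any mixture ratio. The entropy of the atoms is carried into the larger momentum volume occupied by the molecules.

This limit is compatible with loss and bounded recoil. Expand the gas adiabatically, and hold $E/k_BT$, $w/\lambda^3$, $J$, and a small value of $\hbar\alpha/(k_BT)^2$ fixed. For fixed loss coefficients, $|\bm Q_j|$, $g^2$, and $\gamma\tau$ then all decrease as $\sqrt T$, while the other quantities in the bound are unchanged. The benefit of low temperature and density for RF association was noted in Ref.~\cite{DIncao}.

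To see what a few beams achieve, take $T=0.2~\mu$K, $n_2=10^{11}$~cm$^{-3}$, and $n_1=2\times10^9$~cm$^{-3}$. Then $x=0.105$, so the RF ceiling is about the efficiency observed in Ref.~\cite{Lee}. The coefficients fitted there, $\Gamma_{\rm Na}=3.3\times10^{-9}$~cm$^3$/s and $\Gamma_{\rm K}=7.4\times10^{-11}$~cm$^3$/s, give $\gamma=14$~s$^{-1}$. We use six recoils of magnitude $2h/(769~{\rm nm})$ along the coordinate axes, a chirp from $2.1k_BT$ to $-10.2k_BT$, and $W_T=5\times10^3$~s$^{-1}$. We estimate that this requires a Rabi frequency near $2\pi\times30$~kHz per beam (see SM). Table~\ref{tab} lists the resulting bounds. A 10~ms chirp gives more than twice the RF ceiling.

\begin{table}[t]
\caption{Efficiency for the mixture described in the text, from Eqs.~(\ref{rf}), (\ref{upper}), and (\ref{lower}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol & $\gamma$ (s$^{-1}$) & $\tau$ (ms) & $\eta$\\
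\hline
RF, any power & any & any & $<9.6\%$\\
Six beams & 14 & 10 & $>21\%$\\
Six beams & 56 & 5 & $>13\%$\\
Six beams, wide chirp & 0 & $\to\infty$ & 41--47\%
\end{tabular}
\end{ruledtabular}
\end{table}

These numbers are guarantees within the model. The model neglects Bose statistics, elastic collisions of the molecules, molecule--molecule loss, and coherent coupling between beams. The last omission requires $\hbar W_T$ to be small compared with the Doppler shift $Q\sigma/M$; their ratio here is 0.06. The beams also admix roughly 10\% of the resonant $^{41}$K state, whose loss coefficient was not measured in Ref.~\cite{Lee}. The third row of the table shows that the gain survives a fourfold larger loss rate. Finally, our mixture is more dilute and much poorer in sodium than the trapped sample of Ref.~\cite{Lee}. We establish a higher efficiency, and do not forecast a molecule number for that apparatus.

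In conclusion, the phase-space-density limit on association depends on the drive carrying no momentum. With recoil, it is replaced by the sharp bound $Y(G)$, in which the geometry of the beams multiplies the atomic phase-space density by $G$. A single chirp approaches this bound, and sufficiently many recoils convert the whole minority species. For $^{23}$Na$^{41}$K, this offers a route to higher yields once additional RF power no longer helps. A first test would compare the saturated yields of one and two opposite recoils in a dilute cloud, whose ratio should approach two at large recoil.

\begin{thebibliography}{99}
\bibitem{Langen} T. Langen, G. Valtolina, D. Wang, and J. Ye, Nat. Phys. \textbf{20}, 702 (2024).
\bibitem{Bigagli} N. Bigagli \emph{et al.}, Nature \textbf{631}, 289 (2024).
\bibitem{Shi} Z. Shi \emph{et al.}, arXiv:2508.20518.
\bibitem{Jung} J. Jung \emph{et al.}, arXiv:2608.31116.
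\bibitem{Ni} K.-K. Ni \emph{et al.}, Science \textbf{322}, 231 (2008).
\bibitem{Hodby} E. Hodby \emph{et al.}, Phys. Rev. Lett. \textbf{94}, 120402 (2005).
\bibitem{Williams} J. E. Williams, N. Nygaard, and C. W. Clark, New J. Phys. \textbf{8}, 150 (2006).
\bibitem{Watabe} S. Watabe and T. Nikuni, Phys. Rev. A \textbf{77}, 013616 (2008).
\bibitem{ChinGrimm} C. Chin and R. Grimm, Phys. Rev. A \textbf{69}, 033612 (2004).
\bibitem{Vardi} A. Vardi, D. Abrashkevich, E. Frishman, and M. Shapiro, J. Chem. Phys. \textbf{107}, 6166 (1997).
\bibitem{Shapiro} E. A. Shapiro, M. Shapiro, A. Pe'er, and J. Ye, Phys. Rev. A \textbf{75}, 013405 (2007).
\bibitem{Kuznetsova} E. Kuznetsova \emph{et al.}, New J. Phys. \textbf{11}, 055028 (2009).
\bibitem{Koppinger} M. P. K\"oppinger \emph{et al.}, arXiv:1410.4022.
\bibitem{Zuchowski} P. S. \.Zuchowski and J. M. Hutson, Phys. Rev. A \textbf{81}, 060703 (2010).
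\bibitem{Lee} S. Lee, Y. Lim, J. Kim, J. Chang, and J. W. Park, arXiv:2512.02950.
\bibitem{Voges} K. K. Voges \emph{et al.}, Phys. Rev. A \textbf{101}, 042704 (2020).
\bibitem{Fu} Z. Fu \emph{et al.}, Nat. Phys. \textbf{10}, 110 (2014).
\bibitem{Kasevich} M. Kasevich and S. Chu, Phys. Rev. Lett. \textbf{69}, 1741 (1992).
\bibitem{DIncao} J. P. D'Incao \emph{et al.}, arXiv:1607.04650.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities} (Cambridge University Press, 1934).
\bibitem{ChinJulienne} C. Chin and P. S. Julienne, Phys. Rev. A \textbf{71}, 012713 (2005).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{Kinetic equations}

We use the classical atom--molecule Boltzmann equations of Ref.~\cite{Williams}, with recoil added. Beam $j$ couples atoms of momenta $\bm k_1,\bm k_2$ and total kinetic energy $E_{12}$ to a molecule of momentum $\bm P=\bm k_1+\bm k_2+\bm Q_j$. With $\delta_{\rm D}$ the Dirac function, the net reaction rate is
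\begin{equation}
I_j=\frac{2\pi g_j^2}{\hbar}\,\delta_{\rm D}\!\left(E_{12}-\delta_j-\frac{P^2}{2M}\right)\left[f_{\rm Na}(\bm k_1)f_{\rm K}(\bm k_2)-f(\bm P)\right].
\label{S1}
\end{equation}
The distributions obey
\begin{equation}
\partial_tf_{\rm Na}=-\sum_j\int\frac{d^3k_2}{h^3}I_j-\Gamma_{\rm Na}n_mf_{\rm Na},\qquad
\partial_tf=\sum_j\int\frac{d^3p}{h^3}I_j-(\Gamma_{\rm Na}n_{\rm Na}+\Gamma_{\rm K}n_{\rm K})f,
\label{S2}
\end{equation}
and the corresponding equation for $f_{\rm K}$. Here $\bm p$ is the relative momentum, and there are initially no molecules. We consider nonnegative solutions with finite reaction rates.

Since $E_{12}=u_j+p^2/2\mu$, the dissociation rate is $W_j(\varepsilon)=(2\pi g_j^2/\hbar)D(\varepsilon)$ for $\varepsilon>0$. Inserting Maxwell distributions for the atoms gives Eq.~(\ref{model}). The next three sections use Eq.~(\ref{model}), in which $W_j$ may have any energy dependence. The proof of complete conversion uses Eqs.~(\ref{S1}) and (\ref{S2}) with constant $g$.

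Let $\lambda_M=h/\sqrt{2\pi Mk_BT}$, and define
\begin{equation}
\ell(\bm P,t)=e^{\beta u}f/\lambda_M^3,\qquad r(y)=\lambda^3(n_1-y)(n_2-y).
\end{equation}
Then $n_m(S)=\int_S\ell\,dG$ and $z_{\rm Na}z_{\rm K}/\lambda_M^3=\lambda^3n_{\rm Na}n_{\rm K}$. The function $r$ decreases on $[0,n_1]$. Atom counting gives $n_{\rm Na}\le n_1-n_m$ and $n_{\rm K}\le n_2-n_m$, so $\lambda^3n_{\rm Na}n_{\rm K}\le r(n_m)$. We write $W_{\rm tot}=\sum_jW_j(\varepsilon_j)$.

\section*{Upper bound on the yield}

Whenever $W_j\neq0$ we have $\varepsilon_j+u_j\ge u$. Equation~(\ref{model}) therefore implies
\begin{equation}
\partial_t\ell\le W_{\rm tot}\,[r(n_m)-\ell].
\label{S4}
\end{equation}
We control the distribution of $\ell$ through the convex functionals used in the theory of majorization~\cite{HLP}:
\begin{equation}
\Psi(\theta,t)=\int\max(\ell-\theta,0)\,dG,\qquad \bar\Psi(\theta)=\sup_t\Psi(\theta,t).
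\end{equation}
Equation~(\ref{S4}) gives $\ell\le r(0)$, so $\bar\Psi(r(0))=0$.

Fix $0\le y'<y<n_1$, and set $\theta=r(y)<\theta'=r(y')$. While $n_m\ge y$, Eq.~(\ref{S4}) shows that $\ell$ cannot increase where $\ell>\theta$, so $\Psi(\theta,t)$ does not increase. The supremum defining $\bar\Psi(\theta)$ can thus be restricted to times when $n_m\le y$. Now $\Psi$ is convex in $\theta$, and $\Psi(0,t)=n_m$. At those times,
\begin{equation}
\Psi(\theta,t)\le\left(1-\frac{\theta}{\theta'}\right)y+\frac{\theta}{\theta'}\bar\Psi(\theta'),
\qquad\text{and hence}\qquad
\frac{\bar\Psi(\theta)}{\theta}-\frac{\bar\Psi(\theta')}{\theta'}\le y\left(\frac1\theta-\frac1{\theta'}\right).
\end{equation}
Summing over a partition of $[0,y]$ and refining it gives
\begin{equation}
\frac{\bar\Psi(r(y))}{r(y)}\le\int_0^yy'\,d\frac1{r(y')}=\frac{y}{r(y)}-\int_0^y\frac{dy'}{r(y')}.
\end{equation}
Choose $y=Y(G(S))$, for which the last integral equals $G(S)$. Then
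\begin{equation}
n_m(S)\le r(y)G(S)+\bar\Psi(r(y))\le y ,
\end{equation}
which is Eq.~(\ref{upper}). The proof also holds with $u$ replaced by zero in the definitions of $\ell$ and $G$. That version applies to every choice of recoils.

\section*{Yield of a single chirp}

For a common detuning, put $\varepsilon=\max_j\varepsilon_j=\delta(t)-\delta_*(\bm P)$. The sum $\varepsilon_j+u_j=\varepsilon+u$ is the same for all beams, so
\begin{equation}
\partial_t\ell=W_{\rm tot}\left[\lambda^3n_{\rm Na}n_{\rm K}e^{-\beta\varepsilon}-\ell\right]-\gamma(t)\ell ,
\label{S9}
\end{equation}
where $\gamma(t)\le\gamma$ is the instantaneous loss rate.

We first bound the bright population. Since $\varepsilon$ decreases with time, every bright state has $\ell\le r(0)e^{-\beta\varepsilon}$, with $r(0)=xn_1$. Its density is therefore at most
\begin{equation}
xn_1\int_{\rm bright}\frac{d^3P}{(2\pi\sigma^2)^{3/2}}\,e^{-\beta(\delta+P^2/2M)}
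\le xn_1\sum_j\int_{\varepsilon_j>0}\frac{d^3P}{(2\pi\sigma^2)^{3/2}}\,e^{-\beta u_j}e^{-\beta\varepsilon_j}.
\label{S10}
\end{equation}
Under the Gaussian weight $e^{-\beta u_j}$, the variable $\beta\varepsilon_j$ is normal with standard deviation $|\bm Q_j|/\sigma$. Its probability density is at most $\sigma/(\sqrt{2\pi}|\bm Q_j|)$, and $\int_0^\infty e^{-y}dy=1$. This gives the bound $b$ of Eq.~(\ref{b}). Any other bound on the bright density may replace $b$ below.

Next we bound the depletion. Let $\tilde\ell=\ell\exp\int_0^t\gamma(t')dt'$, so that $\ell\le\tilde\ell\le e^{\gamma\tau}\ell$. On dark states $\tilde\ell$ is constant, so $n_d(t)=\int_{\rm dark}\tilde\ell\,dG$ is nondecreasing. At all times up to $t$ we have $n_m\le n_d(t)+b$. The density of loss events up to $t$ is then at most $\gamma\tau[n_d(t)+b]$, and each event removes at most two atoms of a given species. Put $y(t)=cn_d(t)$. As long as $y(t)+cb<n_1$, it follows that
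\begin{equation}
\lambda^3n_{\rm Na}(t')n_{\rm K}(t')\ge r\big(y(t)+cb\big)\qquad\text{for all }t'\le t .
\end{equation}

Now take $\bm P\in S$, which turns dark at some time $t$. Integrating Eq.~(\ref{S9}) along the chirp gives
\begin{equation}
\tilde\ell(\bm P)\ge r\big(y(t)+cb\big)\int_0^{sk_BT}e^{-\beta\varepsilon}\,d\Pi(\varepsilon),\qquad
\Pi(\varepsilon)=1-\exp\left[-\frac1\alpha\int_0^\varepsilon W_{\rm tot}\,d\varepsilon'\right].
\end{equation}
The beam with the nearest recoil has $\varepsilon_j=\varepsilon$, so $\Pi(\varepsilon)\ge1-\exp[-\kappa(\beta\varepsilon)^{3/2}]$. Integration by parts then shows that the integral is at least $\Lambda$.

Because all $\bm Q_j\ne0$, the level sets of $\delta_*$ have zero measure and $y(t)$ is continuous. As a portion $dG$ of $S$ turns dark, $y$ increases by at least $c\Lambda\,r(y+cb)\,dG$. Comparison with the differential equation for $Y$ gives
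\begin{equation}
y(\tau)\ge Y\big(c\Lambda G(S);n_1-cb,n_2-cb\big).
\end{equation}
If $y+cb$ reaches $n_1$ earlier, this holds trivially because the right side is below $n_1-cb$. Finally $n_m(\tau)\ge e^{-\gamma\tau}y(\tau)/c$, which proves Eq.~(\ref{lower}).

For numerical use, we extend the integral defining $\Lambda$ to infinity, apply Jensen's inequality, and subtract the tail. The distribution $1-e^{-\kappa y^{3/2}}$ has mean below $0.903\,\kappa^{-2/3}$, so
\begin{equation}
\Lambda\ge\exp(-0.903\,\kappa^{-2/3})-\exp(-s-\kappa s^{3/2}).
\label{S14}
\end{equation}

\section*{Molecular phase-space density}

Apply Eq.~(\ref{upper}) with $u=0$, and use $Y(G)\le n_1(1-e^{-xG})$. In any ball of radius $P$, the molecule density is at most
\begin{equation}
n_1\left(1-e^{-P^3/P_0^3}\right),\qquad P_0^3=\frac{3(2\pi\sigma^2)^{3/2}}{4\pi x}.
\label{S15}
\end{equation}
Center the ball on the mean molecular momentum. A ball holding a density $yn_1$ must have radius at least $P_0|\ln(1-y)|^{1/3}$, so the momentum variance obeys
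\begin{equation}
\langle P^2\rangle\ge\frac{P_0^2}{\eta}\int_0^\eta|\ln(1-y)|^{2/3}dy .
\end{equation}
After thermalization, $\rho=\eta n_1h^3(2\pi\langle P^2\rangle/3)^{-3/2}$. Since $n_1h^3/P_0^3=(4\pi/3)z_1z_2$, Eq.~(\ref{frontier}) follows. For RF fields, $f\propto e^{-\beta P^2/2M}$ and $\rho=n_m\lambda_M^3$, so Eq.~(\ref{rf}) gives $\rho\le(1-\eta)z_1z_2$.

To attain the bound, set $\gamma=0$ and $R=P_0|\ln(1-\eta)|^{1/3}$. Take as recoils the points of the lattice $d\,(\mathbb Z+\frac12)^3$ with $|\bm Q|\le2R$, where $d\ll R$. Then $\delta_*\le3d^2/8M$ everywhere, and $u\le3d^2/8M$ for $P\le3R/2$. Chirp from $\delta_i=3d^2/8M+sk_BT$ to $\delta_f=-R^2/2M$.

Consider the moment when $\delta=-P_1^2/2M$, with $P_1\le R$. The dark set is convex, because $\delta_*$ is a minimum of affine functions of $\bm P$. By the bound on $u$, it contains the ball of radius $P_1$ and lies inside the ball of radius $(P_1^2+3d^2/4)^{1/2}$. Its capacity is at least $e^{-3d^2/8\sigma^2}P_1^3/(xP_0^3)$. All bright states have $P>P_1$, so the left side of Eq.~(\ref{S10}) is bounded throughout the chirp by
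\begin{equation}
b=xn_1\left(1+\sqrt{2/\pi}\,R/\sigma\right).
\end{equation}
Since $R/\sigma\propto x^{-1/3}$, we have $b/n_1=O(x^{2/3})$.

The preceding section bounds the dark population from below at each $P_1$. Take $\kappa\to\infty$, $d\to0$, $n_1/n_2\to0$, and then $x\to0$. The dark population saturates Eq.~(\ref{S15}) for every $P_1\le R$, up to $o(n_1)$. The final bright population is bounded by the Gaussian tail in Eq.~(\ref{S10}), and carries a negligible kinetic energy density $O(bR^2/M)$. Equality in Eq.~(\ref{frontier}) is therefore reached in the limit.

\section*{Complete conversion}

We now use Eqs.~(\ref{S1}) and (\ref{S2}), without assuming thermal atoms. Between the windows of Eq.~(\ref{windows}), the atoms may be redistributed in any way that conserves their numbers and total kinetic energy. This covers both a collisionless gas and one that rethermalizes between windows.

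Assign each molecule the energy $e=\delta(t)+P^2/2M$. A reaction exchanges a molecule with an atom pair of kinetic energy $e\ge0$. It therefore conserves
\begin{equation}
\mathcal E=\text{(atomic kinetic energy density)}+\int\frac{d^3P}{h^3}\max(e,0)f .
\end{equation}
Loss lowers $\mathcal E$. The chirp lowers it at the rate $\alpha n_+$, where $n_+$ is the density of molecules with $e>0$. Hence
\begin{equation}
\mathcal E(t)+\alpha\int_0^tn_+\,dt'\le U .
\label{S19}
\end{equation}

Call a molecule \emph{low} if $e\le E$. Since $e$ decreases, a low molecule stays low. By Eq.~(\ref{S19}), the other molecules have density at most $U/E$, and atoms with energy above $E/2$ have density at most $2U/E$. A low molecule dissociates only if $e>0$. Its rate is then at most $\alpha wD(E)$, because $\varepsilon_j\le e$ and only one beam is on. By Eq.~(\ref{S19}), the total density of low molecules dissociated during the whole chirp is at most $wD(E)U$. The total density $L$ of loss events is at most $\gamma\tau n_1$.

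Every pair with $E_{12}\le E$ becomes resonant in every window. To see this, let $K=\sqrt{2ME}$ and $\bm k=\bm k_1+\bm k_2$, so that $k^2/2M\le E_{12}\le E$ and $k\le K$. The resonance with beam $j$ occurs at $\delta=E_{12}-|\bm k+\bm Q_j|^2/2M$. This is at most $E-(Q_j-K)^2/2M$ and at least $-(Q_j^2+2KQ_j)/2M$. For $Q_j=(2j-1)K$, these are the endpoints of Eq.~(\ref{windows}). Each passage through resonance contributes $w$ to the time integral of the coefficient in Eq.~(\ref{S1}).

We next show that one window depletes the atoms only weakly. Let $A(t)$ be the density of association events since the window began. Let $F_{\rm Na}(\bm k_1)$ be the value of $f_{\rm Na}$ at the start of the window, plus its total gain from dissociation up to $t$. Define $F_{\rm K}$ likewise. These functions bound the atomic distributions at all earlier times in the window. The dissociations cannot outnumber the molecules initially present plus $A$. Thus $F_{\rm Na}$ and $F_{\rm K}$ have densities at most $n_1+A$ and $n_2+A$.

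Each pair of momenta is resonant at most once in the window, so
\begin{equation}
A\le w(n_1+A)(n_2+A).
\end{equation}
For $wn_2<1/4$ this excludes $A=n_1$, and by continuity $A<n_1$ throughout. The time-integrated association rate of any one atom is therefore at most $2wn_2$. Including loss, the product $f_{\rm Na}(\bm k_1)f_{\rm K}(\bm k_2)$ stays above $e^{-4wn_2-\gamma\tau}$ times its value at the start of the window.

Finally, put
\begin{equation}
n_*=\frac{2U}{E}+e^{2wn_2+\gamma\tau/2}\sqrt{\frac{n_1}{Jw}} .
\end{equation}
Suppose first that both atomic densities exceed $n_*$ at the start of every window. Counting only atoms with energy at most $E/2$, the density of low molecules formed in all windows is at least
\begin{equation}
Jw\,e^{-4wn_2-\gamma\tau}(n_*-2U/E)^2=n_1 .
\end{equation}
Then $n_m(\tau)\ge n_1-wD(E)U-L$.

Otherwise, one atomic density is at most $n_*$ at the start of some window. At that time $n_m\ge n_1-n_*-2L$, and all but $U/E$ of this density is low. Subsequent dissociation and loss remove at most $wD(E)U+L$ of it. In both cases,
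\begin{equation}
n_1-n_m(\tau)\le n_*+U/E+wD(E)U+3\gamma\tau n_1 ,
\end{equation}
which is Eq.~(\ref{complete}).

\section*{Parameters for $^{23}$Na$^{41}$K}

We use $M=63.95$~u and $\mu=14.73$~u. These give $\lambda^3=2.66\times10^{-13}$~cm$^3$ at 0.5~$\mu$K and $1.053\times10^{-12}$~cm$^3$ at 0.2~$\mu$K. At the lower temperature, $q=Q/\sigma=3.182$.

For the six axial recoils, $\beta\delta_*=q^2/2-q\nu$, where $\nu=\max_j\bm P\cdot\bm Q_j/Q\sigma$. With $s=2$, the chirp in the main text has $S\supset\{|\nu-q|\le1.6\}$. Each Voronoi cell has four faces at distance $Q/\sqrt2$ from its recoil vector. A union bound gives
\begin{equation}
G(S)\ge6\left[{\rm erf}(1.6/\sqrt2)-2\,{\rm erfc}(q/2)\right]>5.04,\qquad 5.70<G\le6 .
\end{equation}
Equation~(\ref{b}) gives $b=0.0792\,n_1$.

For $\gamma=14$~s$^{-1}$ and $\tau=10$~ms, we have $\kappa=2.71$ and $c=1.28$, and Eq.~(\ref{S14}) gives $\Lambda\ge0.628$. In Eq.~(\ref{lower}), $X\ge0.417$ and $Y\ge0.310\,n_1$, so $\eta>0.21$. For $\gamma=56$~s$^{-1}$ and $\tau=5$~ms, the values are $\kappa=1.355$, $c=1.56$, $\Lambda\ge0.475$, $X\ge0.385$, and $Y\ge0.283\,n_1$, so $\eta>0.13$. The last row of Table~\ref{tab} follows from $Y(5.70;n_1-b,n_2-b)>0.41\,n_1$ and $Y(6;n_1,n_2)<0.47\,n_1$.

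The required Rabi frequency $\Omega$ is an estimate and does not enter these bounds. We take zero-range wave functions as in Ref.~\cite{ChinJulienne}: a bound state $\propto e^{-\kappa_bR_{12}}/R_{12}$ with $\hbar\kappa_b=\sqrt{2\mu E_b}$, and an entrance state $1-a'/R_{12}$, where $R_{12}$ is the atomic separation. The kick on the potassium atom changes the relative momentum by $m_{\rm Na}Q/M$. The overlap at threshold gives
\begin{equation}
W_T\simeq\hbar\Omega^2\sqrt{\frac{k_BT}{E_b^3}}\left[\frac1{1+\xi^2}-\kappa_ba'\frac{\arctan\xi}{\xi}\right]^2,\qquad \xi=\frac{m_{\rm Na}Q}{M\hbar\kappa_b}.
\end{equation}
We use $E_b/h=105$~kHz from Ref.~\cite{Lee}, and assume that $a'$ equals the background scattering length $235a_0$ reported there. Then $\xi=0.34$, the squared bracket is 0.47, and $\Omega=2\pi\times30$~kHz gives $W_T\approx5\times10^3$~s$^{-1}$.

\end{document}
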